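\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}

\title{Near-horizon motion of spinning and extended bodies\\ around high-spin black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the radial motion of extended test bodies in the near-horizon region of a near-extremal Kerr black hole of mass $M$. The inclination, the spin direction and the higher multipoles are arbitrary, and no expansion in the spin is made. We assume that the spin $S$ and mass $\mu$ of the body keep $s=S/(\mu M)$ below a constant smaller than one. Each motion is then related by real conformal transformations and a discrete symmetry to a motion confined to a spherical shell, which collapses to a spherical orbit when $S=0$. The threshold $s=1$ is optimal. We also prove two sharp conditions on bodies that enter or leave the throat: their angular momentum is at least $2\mu M(1-s^2)/\sqrt{3+6s}$, and they avoid an explicit polar cap. The cap is smaller than the one allowed to geodesics, and spinning bodies can cross the velocity-of-light surface.
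\end{abstract}

\tableofcontents

\section{Introduction and summary}

The throat of a nearly extremal Kerr black hole has an $SL(2,\mathbb R)\times U(1)$ symmetry \cite{BH} that organizes the motion of free particles. Equatorial plunges were related to circular orbits in Refs.~\cite{PS,HPS,HP,CFHL}, and generic geodesics were integrated by Kapec and Lupsasca \cite{KL}. Comp\`ere and Druart \cite{CD} then classified the geodesics of the near-horizon geometries, known as NHEK and near-NHEK. They showed that each geodesic is conformally related to a spherical orbit, which is complex in the subcritical case. They also showed that radially unbounded timelike geodesics have angular momentum $\ell\geq2\mu M/\sqrt3$ and stay on the equatorial side of the velocity-of-light surface $\sin\theta=\sqrt3-1$. (This angle also appears in Refs.~\cite{AFS,HK}.) The radial classification was later extended to the whole Kerr exterior \cite{CLL}.

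An actual body has spin and higher multipole moments, and it does not follow a geodesic. Its motion is understood in two regimes. For equatorial orbits with aligned spin, the pole-dipole equations are integrable to all orders \cite{Saijo}, and the innermost stable circular orbit (ISCO) of extremal Kerr is known exactly \cite{JTB}. Chen et al.~\cite{Chen} applied conformal maps to such orbits in the throat, through second order in the spin and with a spin-induced quadrupole. For general orientations, the motion has been solved at linear order in the spin \cite{SW,SRID}; see Ref.~\cite{Piovano} for nearly equatorial plunges. These solutions rest on integrability. We know of no classification that covers inclined orbits at finite spin, or general multipole structure.

This paper gives such a classification in the throat. We use only the conservation of the Killing charges and the center-of-mass condition, in the spirit of Harte's model-independent constraints on extended bodies \cite{Harte2}. The mass, the spin and the higher moments may all change with time. Let $s=S/(\mu M)$ and suppose that $\sup s<1$. Our results are the following.
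\begin{enumerate}
\item The radial trajectory obeys the geodesic relation between time and radius, with $\ell$ replaced by $L=\ell+S^{01}$. Here $S^{01}$ is the time-radial frame component of the spin tensor. The function $L$ is not conserved, but we bound it in terms of the conserved charges.
\item Each motion is conformally related to one whose radius is a constant multiple of $L$ (Proposition~\ref{p:main}). All maps are real, including in the subcritical case.
\item The radial taxonomy of geodesics holds for all these bodies (Proposition~\ref{p:tax}). In particular, the separatrix is exactly the locus where the $SL(2,\mathbb R)$ Casimir vanishes. The taxonomy fails for values of $s$ arbitrarily close above $1$.
\item A body that enters or leaves the throat obeys, at each point of its worldline,
\begin{equation}\label{intro}
\ell\geq\frac{2\mu M(1-s^2)}{\sqrt{3+6s}},\qquad
s>\frac{2-2\sin\theta-\sin^2\theta}{2-\sin\theta}\sqrt{\frac{2-\sin^2\theta}{2+2\sin\theta}}
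\end{equation}
(Proposition~\ref{p:escape}). Both bounds are sharp. At $s=0$ they reduce to those of Ref.~\cite{CD}.
\end{enumerate}
The first bound in \eqref{intro} is the known angular momentum of the aligned ISCO \cite{JTB}. What is new is that no inclination, spin direction or multipole structure can lower it.

As in Ref.~\cite{CD}, we work at leading order in the high-spin limit and neglect the self-force. We bound the polar motion but do not integrate it. For compact objects $s$ is at most of the order of the mass ratio, so the optimality of $s=1$ is a statement about the equations and not about astrophysical bodies.

Section~\ref{s:setup} derives the radial law and Sec.~\ref{s:bounds} proves the estimates on which the rest depends. The conformal mappings are obtained in Sec.~\ref{s:maps}. Section~\ref{s:tax} contains the taxonomy and the bounds \eqref{intro}. In Sec.~\ref{s:pd} we show that pole-dipole particles satisfy our hypotheses under an explicit condition, and we use them to establish optimality. Section~\ref{s:gen} extends the classification to other extremal horizons. An elementary inequality is proved in the Appendix.

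\section{Extended bodies in the near-horizon geometry}\label{s:setup}

\subsection{Metric and symmetries}

We set $M=1$ and write
\begin{equation}
\zeta=\sin\theta,\qquad c=\cos\theta,\qquad \Sigma=1+c^2,\qquad \nu=\zeta/\Sigma\leq1 .
\end{equation}
The near-horizon metric is
\begin{equation}\label{metric}
\dd s^2=\Sigma\left[\dd s_2^2+\dd\theta^2+4\nu^2(\dd\Phi+\A)^2\right].
\end{equation}
Here $\dd s_2^2=-(\epsilon^0)^2+(\epsilon^1)^2$ is the unit AdS$_2$ metric and $\dd\A=-\epsilon^0\wedge\epsilon^1$. We use three charts \cite{BH,KL}:
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Chart & $\dd s_2^2$ & $\A$ & Domain\\\hline
Global & $(-\dd\tau^2+\dd x^2)/\cos^2x$ & $y\,\dd\tau$ & $|x|<\pi/2$\\
NHEK & $-R^2\dd T^2+\dd R^2/R^2$ & $R\,\dd T$ & $|\tau|<x+\pi/2$\\
Near-NHEK & $-(r^2-\kappa^2)\dd t^2+\dd r^2/(r^2-\kappa^2)$ & $r\,\dd t$ & $|\tau|<x$\\\hline
\end{tabular}
\end{center}
In this table $y=\tan x$, and $r>\kappa$ is the shifted near-NHEK radius of Ref.~\cite{CD}. The charts are related by
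\begin{equation}\label{charts}
\begin{gathered}
R=\frac{\sin x+\cos\tau}{\cos x},\qquad RT=\frac{\sin\tau}{\cos x},\qquad RT^2-\frac1R=\frac{\sin x-\cos\tau}{\cos x},\\
r=\frac{\kappa\cos\tau}{\cos x},\qquad \sqrt{r^2-\kappa^2}\,\exp(\pm\kappa t)=\kappa\,\frac{\sin x\pm\sin\tau}{\cos x}.
\end{gathered}
\end{equation}
The angle $\Phi$ is shifted so that $\dd\Phi+\A$ is the same in each chart. The mouth of the throat, where it joins the Kerr exterior, lies on the boundary $x=\pi/2$. The isometry $(x,\Phi)\to(-x,-\Phi)$ will be called the \emph{flip}.

Components refer to the orthonormal frame
\begin{equation}
e^A=\sqrt\Sigma\,\epsilon^A\ \ (A=0,1),\qquad e^2=\sqrt\Sigma\,\dd\theta,\qquad e^3=2\nu\sqrt\Sigma\,(\dd\Phi+\A).
\end{equation}
We are free to boost $\epsilon^A$. The derivatives $\partial_0,\partial_1$ are dual to $\epsilon^A$. Our estimates extend to the poles by continuity.

The metric \eqref{metric} is a special case of
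\begin{equation}\label{general}
\dd s^2=\Sigma\,\dd s_2^2+g_{ab}(\dd\chi^a+K^a\A)(\dd\chi^b+K^b\A),
\end{equation}
where $K$ is a Killing vector of a compact Riemannian manifold $(H,g)$ that preserves the positive function $\Sigma$. For Kerr, $K=\partial_\Phi$.

Let $\mathcal H$ be the space of functions
\begin{equation}
h=\frac{h_1\sin x+h_2\cos\tau+h_3\sin\tau}{\cos x}
\end{equation}
with constant $h_i$. These are the solutions of $\nabla_A\nabla_Bh=\eta_{AB}h$ on AdS$_2$, and each is fixed by its value and gradient at one point. The product
\begin{equation}
\langle h,h'\rangle=-\partial_0h\,\partial_0h'+\partial_1h\,\partial_1h'-hh'=h_1h_1'-h_2h_2'-h_3h_3'
\end{equation}
is constant. The group $SL(2,\mathbb R)$, understood as its universal cover, acts on $\mathcal H$ through $SO_0(1,2)$.

Each $h\in\mathcal H$ defines a Killing vector $k$ of AdS$_2$ by $k^0=\partial_1h$, $k^1=-\partial_0h$. Since $\dd h+\iota_k\dd\A=0$, the vector
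\begin{equation}
\xi_h=k+(h-\iota_k\A)K
\end{equation}
is a Killing vector of \eqref{general}. For example, $\xi_R=\partial_T$ and $\xi_r=\partial_t$.

\subsection{Equations of motion}

An extended test body has a worldline with tangent $v^\mu$, a momentum $p^\mu$ and a spin tensor $S^{\mu\nu}$. They obey the Mathisson--Papapetrou--Dixon equations
\begin{equation}\label{MPD}
\dot p^\mu=-\tfrac12R^\mu{}_{\nu\rho\sigma}v^\nu S^{\rho\sigma}+F^\mu,\qquad
\dot S^{\mu\nu}=p^\mu v^\nu-p^\nu v^\mu+N^{\mu\nu},
\end{equation}
where the force $F$ and torque $N$ come from the quadrupole and higher moments. Whatever these moments are, the charge
\begin{equation}\label{charge}
Q[\xi]=p^\mu\xi_\mu+\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu
\end{equation}
is exactly conserved for each Killing vector $\xi$ \cite{Dixon,Harte1}. We write $\ell=Q[K]$, $E=-Q[\partial_T]$ and $e=-Q[\partial_t]$.

We place the worldline at the center of mass. A \emph{state} is then a point together with a future timelike $p^\mu$ and an antisymmetric $S^{\mu\nu}$ obeying $S^{\mu\nu}p_\nu=0$. We set
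\begin{equation}
\mu^2=-p_\mu p^\mu,\qquad S^2=\tfrac12S_{\mu\nu}S^{\mu\nu},\qquad s=S/\mu,\qquad p^\pm=p^0\pm p^1 .
\end{equation}
A \emph{motion} is a continuous family of states along an inextendible future timelike curve of the global geometry, with all charges \eqref{charge} constant. It is \emph{admissible} if $\bar s\equiv\sup s<1$. We use no other information about $F$ and $N$.

\begin{prop}\label{p:spin}
Let $n$ be a null covector and $m$ a unit covector orthogonal to it. Every state obeys
\begin{equation}\label{spinbound}
|S^{\mu\nu}n_\mu m_\nu|\leq s\,|n\cdot p|,\qquad |S^{01}|\leq s\sqrt{p^+p^-}.
\end{equation}
\end{prop}
\begin{proof}
In the rest frame of $p$, the spin is a spatial antisymmetric matrix of operator norm at most $S$. Adding a multiple of $n$ to $m$ changes neither $S^{\mu\nu}n_\mu m_\nu$ nor the norm of $m$, so we may take $m\cdot p=0$. The spatial part of $n$ has norm $|n\cdot p|/\mu$, which gives the first bound. For the second, boost to $p^1=0$. The spatial parts of $e^0$ and $e^1$ then have norms at most $p^0/\mu$ and $1$.
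\end{proof}

\subsection{The radial law}

For any state in the geometry \eqref{general}, define
\begin{equation}\label{defpi}
L=\ell+S^{01},\qquad
\pi^\pm=\pi^0\pm\pi^1=\sqrt\Sigma\,p^\pm-\frac{(S^{0a}\pm S^{1a})(\partial_a\Sigma\pm K_a)}{2\sqrt\Sigma},
\end{equation}
where $a$ is an orthonormal index on $H$. Under boosts of $\epsilon^A$, $L$ is a scalar and $\pi^A$ is a vector. We write $|\pi|^2=\pi^+\pi^-$.

\begin{prop}\label{p:law}
For each motion there is a fixed $f\in\mathcal H$ such that, along the worldline,
\begin{equation}\label{law}
f=L,\qquad \partial_1f=\pi^0,\qquad \partial_0f=-\pi^1 .
\end{equation}
Moreover $E=\langle f,R\rangle$, $e=\langle f,r\rangle$, and
\begin{equation}\label{casimir}
\C\equiv\langle f,f\rangle=|\pi|^2-L^2
\end{equation}
is conserved.
\end{prop}
\begin{proof}
The one-form dual to $\xi_h$ is $\Sigma k^\flat+hK^\flat$, where $k^\flat=k_A\epsilon^A$ and $K^\flat=K_ae^a$. Since $\dd k^\flat=2h\,\epsilon^0\wedge\epsilon^1$, its exterior derivative is
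\[
h\,\dd K^\flat+2h\,e^0\wedge e^1+\dd\Sigma\wedge k^\flat+\dd h\wedge K^\flat,\qquad \dd h=k^0\epsilon^1-k^1\epsilon^0 .
\]
The spin term in \eqref{charge} is $\frac14S^{\mu\nu}(\dd\xi^\flat)_{\mu\nu}$. The terms of $Q[\xi_h]$ proportional to $h$ therefore add up to $h(\ell+S^{01})$, and the others add up to $k^A\pi_A$. Hence
\[
Q[\xi_h]=hL-\pi^0\partial_1h-\pi^1\partial_0h .
\]
The left side is a conserved linear functional of $h$, so it equals $-\langle f,h\rangle$ for a fixed $f\in\mathcal H$. Comparing coefficients gives \eqref{law}.
\end{proof}

For Kerr one has $\partial_2\Sigma=-2\zeta c/\sqrt\Sigma$ and $K_3=2\zeta/\sqrt\Sigma$, and one finds
\begin{equation}\label{explicit}
\begin{aligned}
\pi^0&=\sqrt\Sigma\,p^0+\nu\,(cS^{02}+S^{31}),\qquad
\pi^1=\sqrt\Sigma\,p^1+\nu\,(cS^{12}-S^{03}),\\
\ell&=2\nu\sqrt\Sigma\,p^3+\frac{4c}{\Sigma^2}S^{23}-2\nu^2S^{01}.
\end{aligned}
\end{equation}
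The flip reverses $\ell$ and $L$ and preserves $\pi^0$ and $\C$. For a geodesic, $\C$ is the Casimir of Refs.~\cite{AFS,Gal,CD}, and $f=\ell$ is the trajectory of a charged particle in AdS$_2$ \cite{BH,KL}. As in Ref.~\cite{CD}, a motion is \emph{subcritical}, \emph{critical} or \emph{supercritical} when $\C>0$, $\C=0$ or $\C<0$, respectively.

\section{Bounds on the conserved charges}\label{s:bounds}

The radial law is useful only if $L$ can be controlled. The difficulty is that $S^{01}$ grows with the boost of the body, which is not bounded a priori. All statements in this section concern a single state with $s<1$.

Since $|\dd\Sigma\pm K^\flat|=2\Sigma\nu$ and $\nu\leq1$, Eqs.~\eqref{spinbound} and \eqref{defpi} give
\begin{equation}\label{pibound}
(1-s)\sqrt\Sigma\,p^\pm\leq\pi^\pm\leq(1+s)\sqrt\Sigma\,p^\pm .
\end{equation}
Thus $\pi^A$ is future timelike, and
\begin{equation}\label{S01}
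\sqrt{p^+p^-}\leq\frac{|\pi|}{1-s},\qquad |L-\ell|\leq\frac{s\,|\pi|}{1-s}.
\end{equation}

To bound $|\pi|$ for all $s<1$, we introduce the quantities
\begin{equation}
\mathcal F_\omega=\pi^0-L+\left(1-\frac\omega2\right)\ell,\qquad\omega\in\mathbb R .
\end{equation}
In the NHEK frame at radius $R_0$, the product $R_0\mathcal F_\omega$ is the energy associated with $\partial_T-(1-\omega/2)R_0\partial_\Phi$.

\begin{prop}\label{p:F}
Let $P^\pm=p^0\pm p^3$ and
\begin{equation}\label{ab}
a_\pm=\Sigma\pm\omega\zeta,\qquad b_\pm=\left[2(1\pm\zeta)+\frac{\omega^2-2\omega\zeta(\zeta\pm1)}{\Sigma}\right]^{1/2}.
\end{equation}
In every boosted frame,
\begin{equation}\label{Fbound}
\mathcal F_\omega\geq\frac{(a_+-sb_+)P^-+(a_--sb_-)P^+}{2\sqrt\Sigma}.
\end{equation}
\end{prop}
\begin{proof}
Set $S_\pm^i=S^{0i}\pm S^{3i}$ for $i=1,2$. From \eqref{explicit},
\begin{equation}\label{Fexact}
\mathcal F_\omega=\frac12\sum_\pm\left[\frac{a_\pm}{\sqrt\Sigma}P^\mp-(1\pm\nu-\omega\nu^2)S_\mp^1+c\left(\nu\mp\frac{2\omega}{\Sigma^2}\right)S^2_\mp\right].
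\end{equation}
By Proposition~\ref{p:spin}, the vector $(S^1_\mp,S^2_\mp)$ has norm at most $sP^\mp$. Using $\zeta^4+4c^2=\Sigma^2$ and $\zeta^2+2c^2=\Sigma$, the squared norm of the vector that multiplies it is
\[
\frac{2(1\pm\zeta)}{\Sigma}-\frac{2\omega\zeta(\zeta\pm1)}{\Sigma^2}+\frac{\omega^2}{\Sigma^2}=\frac{b_\pm^2}{\Sigma}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The value $\omega=1/2$ corresponds to the Killing vector tangent to the geodesic ISCO. For this value,
\begin{equation}\label{magic}
a_\pm^2-b_\pm^2=\frac{c^4\,(4\Sigma+7\pm4\zeta)}{4\Sigma}\geq0 .
\end{equation}
The corresponding energy is therefore positive at all latitudes, for every state with $s<1$. This yields the main estimate.

\begin{prop}\label{p:key}
Let $\varkappa(s)=(1+3s)/(2+2s)<1$ and $\C_+=\max(\C,0)$. Then
\begin{equation}\label{key}
\left|L-\tfrac34\ell\right|\leq\varkappa|\pi|,\qquad
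|\pi|\leq\Pi(s)\equiv\frac{\frac34|\ell|+\sqrt{\C_+}}{1-\varkappa}.
\end{equation}
If $\C\leq0$, then $\ell\neq0$ and
\begin{equation}\label{ratio}
\frac{3}{4(1+\varkappa)}\leq\frac L\ell\leq\frac{3}{4(1-\varkappa)} .
\end{equation}
\end{prop}
\begin{proof}
Boost to $\pi^1=0$. By \eqref{Fbound}, \eqref{magic} and \eqref{pibound},
\[
|\pi|-\left(L-\tfrac34\ell\right)=\mathcal F_{1/2}\geq(1-s)\sqrt\Sigma\left(p^0-\tfrac12\nu p^3\right)\geq\frac{1-s}{2}\sqrt\Sigma\,p^0\geq\frac{1-s}{2(1+s)}|\pi| .
\]
The same inequality for the flipped state gives the other sign in the first bound. The second bound follows from the first and from $|\pi|\leq|L|+\sqrt{\C_+}$. If $\C\leq0$, then $0<|\pi|\leq|L|$, so $|L-\frac34\ell|\leq\varkappa|L|$. This is \eqref{ratio}.
\end{proof}

Since $\varkappa$ increases with $s$, these bounds hold along an admissible motion with $s$ replaced by $\bar s$.

\section{Conformal mappings to spherical shells}\label{s:maps}

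The projection of a motion to AdS$_2$ is timelike. It is also inextendible. Indeed, if it had an end point, the timelike condition would bound the length of the remaining displacement along $H$, and the worldline itself would have an end point. Consequently, in each time direction, either $|\tau|\to\infty$ or the projection ends at a point of the boundary $|x|=\pi/2$.

\begin{prop}\label{p:main}
Consider an admissible motion. If $\C\leq0$, apply the flip if necessary to make $\ell>0$. A real $SL(2,\mathbb R)$ transformation then maps the motion to one that obeys
\begin{equation}\label{normal}
y=\frac{L}{\sqrt\C}\quad(\C>0),\qquad R=\frac L\beta\quad(\C=0),\qquad r=\frac{\kappa L}{\sqrt{-\C}}\quad(\C<0),
\end{equation}
where $\beta>0$ can be chosen freely. The whole worldline lies in the global, NHEK or near-NHEK chart, respectively, and the time coordinate of that chart covers $\mathbb R$. The radius is confined to the shell given by
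\begin{equation}\label{shell}
|L-\ell|\leq\frac{\bar s\,\Pi(\bar s)}{1-\bar s}
\end{equation}
and, if $\C\leq0$, by \eqref{ratio}.
\end{prop}
\begin{proof}
Equation \eqref{shell} follows from \eqref{S01} and \eqref{key}, so $L$ is bounded. We now use $SO_0(1,2)$ to bring $f$ to a normal form. Recall that $\partial_1f=\pi^0>0$ on the worldline.

\emph{Subcritical case.} We can arrange $f=\pm\sqrt\C\,y$, and $\partial_1f>0$ selects the upper sign. Then $y$ is bounded. The curve does not approach the boundary, so $\tau$ covers $\mathbb R$.

\emph{Critical case.} The vector $f$ is null and nonzero, so we can arrange $f=\pm\beta R$, with $R$ extended to the whole strip by \eqref{charts}. In the global frame $\partial_1R=(1+\cos\tau\sin x)/\cos x>0$, which selects the upper sign. By \eqref{ratio}, $R=L/\beta$ lies between two positive constants. After a shift of $\tau$ by a multiple of $2\pi$, the curve thus lies in the NHEK chart.

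Since $\tau$ is bounded, both ends are on the boundary. The closure of the chart meets $x=-\pi/2$ only at $\tau=0$, and this point is not timelike related to any point of the chart. Both ends are therefore on $x=\pi/2$, where the boundedness of $R$ forces $\tau=\mp\pi$. At these points $RT^2-1/R\to\infty$, so $T$ covers $\mathbb R$.

\emph{Supercritical case.} We can arrange $f=\sqrt{-\C}\,\cos\tau/\cos x$. We have $L>0$ and $L^2=|\pi|^2-\C>-\C$, so $\cos\tau>\cos x$. Also $\partial_1f=L\sin x>0$, so $x>0$. After a shift of $\tau$ by a multiple of $2\pi$, the curve lies in the near-NHEK chart. Both ends are on $x=\pi/2$, where the boundedness of $r$ forces $\tau=\mp\pi/2$. By \eqref{charts}, $t$ covers $\mathbb R$.
\end{proof}

For $S=0$ the shell has zero thickness, and \eqref{normal} describes spherical orbits. The proof then also applies to null geodesics other than the principal ones, since their $\pi^A$ and their projection are timelike. We thus recover the conformal classes of Ref.~\cite{CD}. The complex spherical orbit used there is replaced by the real orbit $y=\ell/\sqrt\C$ of the global chart.

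The proof also locates the ends of the original motion. Define
\begin{equation}
\hat f(\tau)=\lim_{x\to\pi/2}f\cos x=f_1+f_2\cos\tau+f_3\sin\tau .
\end{equation}
An $SL(2,\mathbb R)$ transformation reparametrizes $\hat f$ and multiplies it by a positive function. The following statement can therefore be read off from the normal forms.

\begin{prop}\label{p:ends}
An admissible motion with $\C>0$ stays at bounded $|y|$. If $\C\leq0$ and $\ell<0$, both of its ends lie on $x=-\pi/2$. If $\C\leq0$ and $\ell>0$, it runs between two points $\tau_-<\tau_+$ of $x=\pi/2$, and $(\tau_-,\tau_+)$ is a connected component of $\{\hat f>0\}$.
\end{prop}

\section{Near-horizon motion in the high-spin limit}\label{s:tax}

\subsection{NHEK and near-NHEK trajectories}

\paragraph{NHEK.} The functions $R$, $RT$ and $RT^2-1/R$ span $\mathcal H$. Their only nonzero products are $\langle RT,RT\rangle=-1$ and $\langle R,RT^2-1/R\rangle=2$. Expanding $f$ in this basis turns $f=L$ into
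\begin{equation}\label{traj}
E^2R^2(T-T_0)^2=E^2+2ELR-\C R^2\qquad(E\neq0),
\end{equation}
with $T_0$ constant. This is the geodesic trajectory of Ref.~\cite{CD} with $\ell$ replaced by $L$. For $E=0$ one finds $R\,|T-T_0|=L/\sqrt{-\C}$ if $\C<0$, and $R\propto L$ if $\C=0$. We will also use
\begin{equation}\label{Eform}
E=R(\pi^0-L)=\hat f(\pm\pi),
\end{equation}
where $\pi^0$ refers to the NHEK frame.

\paragraph{Near-NHEK.} In the same way, there are constants $\beta_\pm$ such that
\begin{equation}\label{trajnn}
L+\frac{e\,r}{\kappa^2}=\sqrt{r^2-\kappa^2}\left[\beta_+\exp(\kappa t)+\beta_-\exp(-\kappa t)\right],\qquad 4\kappa^4\beta_+\beta_-=e^2+\kappa^2\C .
\end{equation}
The boundary function is
\begin{equation}\label{fhatnn}
\hat f=-\frac e\kappa\cos\tau+\kappa\beta_+(1+\sin\tau)+\kappa\beta_-(1-\sin\tau).
\end{equation}

\subsection{Taxonomy of radial motion}

We keep the names of Ref.~\cite{CD}, but we define the classes by the behavior at the two ends, since $L$ may oscillate in between.
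\begin{itemize}
\item A \emph{Plunging} motion comes from infinite radius and crosses the future horizon. An \emph{Outward} motion is its time reverse.
\item A \emph{Deflecting} motion comes from infinite radius and returns there.
\item A \emph{Bounded} motion runs from the past horizon to the future horizon at bounded radius.
\item A \emph{Spherical} motion obeys \eqref{normal} at all times.
\item A \emph{Marginal} motion reaches $R=\infty$ at one end and has $R\to0$, $|T|\to\infty$ at the other.
\item A \emph{Whirling} motion has $r-\kappa L/\sqrt{-\C}\to0$ as $|t|\to\infty$ at one end, and reaches $r=\infty$ or a horizon at the other.
\end{itemize}

\begin{table}[htb]\centering
\begin{tabular}{|l|c|l|}\hline
Casimir and angular momentum & Energy & Denomination\\\hline\hline
\multicolumn{3}{|c|}{NHEK}\\\hline
$\C<0$, $\ell>0$ & $E>0$ & Plunging or Outward\\
 & $E=0$ & Marginal\\
 & $E<0$ & Deflecting\\\hline
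$\C=0$, $\ell>0$ & $E>0$ & Plunging or Outward\\
 & $E=0$ & Spherical\\\hline
$\C>0$ or $\ell<0$ & $E>0$ & Bounded\\\hline\hline
\multicolumn{3}{|c|}{Near-NHEK}\\\hline
$\C<0$, $\ell>0$ & $e>-\kappa\sqrt{-\C}$ & Plunging or Outward\\
 & $e=-\kappa\sqrt{-\C}$ & Spherical or Whirling\\
 & $e<-\kappa\sqrt{-\C}$ & Deflecting or Bounded\\\hline
$\C=0$, $\ell>0$ & $e\geq0$ & Plunging or Outward\\
 & $e<0$ & Bounded\\\hline
$\C>0$ or $\ell<0$ & & Bounded\\\hline
\end{tabular}
\caption{Radial taxonomy of admissible motions.}\label{tab}
\end{table}

\begin{prop}\label{p:tax}
Every admissible motion that meets the NHEK or near-NHEK chart belongs, in that chart, to a class listed in Table~\ref{tab}.
\end{prop}
\begin{proof}
Suppose first that $\C>0$, or that $\C\leq0$ and $\ell<0$. By Proposition~\ref{p:ends}, $x$ stays away from $\pi/2$, so the radius is bounded in either chart. The curve cannot end in the closure of the chart, so it crosses both horizons. In these cases $\pi^0>L$, and \eqref{Eform} gives $E>0$.

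Now let $\C\leq0$ and $\ell>0$. The chart meets $x=\pi/2$ in an interval $I$, equal to $(-\pi,\pi)$ for NHEK and to $(-\pi/2,\pi/2)$ for near-NHEK. The chart is the causal diamond of $I$, so $(\tau_-,\tau_+)$ overlaps $I$. If $\tau_+\in I$, the body reaches infinite radius at finite time. If $\tau_+$ is the upper end of $I$, it stays in the chart for all later times. If $\tau_+$ lies beyond $I$, it crosses the future horizon. The same holds for $\tau_-$ in the past. The function $\hat f$ has two simple zeros per period if $\C<0$. It is non-negative with one double zero per period if $\C=0$.

\emph{NHEK.} We use $E=\hat f(\pm\pi)$. If $E>0$, the interval $(\tau_-,\tau_+)$ contains one end of $I$ and has one end in $I$, so the motion is Plunging or Outward. If $E<0$, which requires $\C<0$, both $\tau_\pm$ lie in $I$. The case $E=0$ was solved below \eqref{traj}.

\emph{Near-NHEK.} Put $q=\kappa\sqrt{-\C}$. We use \eqref{fhatnn}, which gives $\hat f(\pm\pi/2)=2\kappa\beta_\pm$.
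\begin{itemize}
\item If $|e|<q$, the values at the ends of $I$ have opposite signs. The motion is Plunging or Outward.
\item If $e\geq q$ and $e>0$, overlap with $I$ requires $\beta_\pm\geq0$, not both zero. Then $\hat f>0$ on $(\pi/2,3\pi/2)$, and $\hat f$ has a zero in $I$. If it vanishes at an end of $I$, it is negative just inside. The motion is again Plunging or Outward.
\item If $e<-q$, the $\beta_\pm$ have the same sign. If they are positive, $\hat f>0$ on the closure of $I$ and the motion is Bounded. If they are negative, which requires $\C<0$, it is Deflecting.
\item If $e=-q<0$, one coefficient vanishes, say $\beta_-$. Then $\tau_-=-\pi/2$, and \eqref{trajnn} gives $r-\kappa L/\sqrt{-\C}=O(\exp\kappa t)$ as $t\to-\infty$. The motion is Spherical if $\beta_+=0$. It reaches $r=\infty$ if $\beta_+<0$ and the horizon if $\beta_+>0$.
\item If $e=q=0$, exactly one coefficient is nonzero, and $\sqrt{r^2-\kappa^2}=L\exp(\mp\kappa t)/\beta_\pm$. The motion is Plunging or Outward.\qedhere
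\end{itemize}
\end{proof}

Two entries of Table~\ref{tab} are not displayed in the corresponding table of Ref.~\cite{CD}: the Whirling class, and the Bounded class with $\C<0$, $\ell>0$. Both already occur for geodesics and are not effects of spin. Whirling geodesics were studied in Ref.~\cite{HP}.

\subsection{High-spin features of extended-body motion}

By Proposition~\ref{p:tax}, a body that enters or leaves the throat has $\C\leq0$ and $\ell>0$. The same is true of Spherical motions. We now determine how small $\ell$ can be, and how close to the poles such a body can come.

\begin{prop}\label{p:escape}
Every state with $s<1$, $\C\leq0$ and $\ell>0$ obeys
\begin{equation}\label{lmin}
\ell\geq\frac{2\mu(1-s^2)}{\sqrt{3+6s}}
\end{equation}
and $\sin\theta>\zeta_s$, where $\zeta_s\in(0,\sqrt3-1]$ is the unique solution of
\begin{equation}\label{cap}
s=\frac{2-2\zeta_s-\zeta_s^2}{2-\zeta_s}\sqrt{\frac{2-\zeta_s^2}{2+2\zeta_s}}.
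\end{equation}
Conversely, each angle with $\sin\theta>\zeta_s$ is reached by an admissible motion with this value of $s$, with $\C<0$ and with $\ell>0$.
\end{prop}
\begin{proof}
By \eqref{ratio}, $L>0$. In the frame $\pi^1=0$ we therefore have $\mathcal F_2=|\pi|-L\leq0$.

\emph{Angular momentum.} Choose
\begin{equation}\label{omega}
\omega=\frac{1+2s^2}{(1+s)(2+s)},\qquad m_+=\frac{3(1-s)}{2+s},\qquad m_-=\frac{(1-s)(1+2s)}{2+s}.
\end{equation}
The Appendix shows that $a_\pm-sb_\pm>0$ and that $(a_+-sb_+)(a_--sb_-)\geq\Sigma\,m_+m_-$. Since $P^+P^-\geq\mu^2$, Eq.~\eqref{Fbound} and the inequality of arithmetic and geometric means give
\[
\left(1-\frac\omega2\right)\ell=\mathcal F_\omega-\mathcal F_2\geq\mu\sqrt{m_+m_-}.
\]
Inserting $1-\omega/2=3(1+2s)/[2(1+s)(2+s)]$ yields \eqref{lmin}.

\emph{Polar angle.} For $\omega=2$, Eq.~\eqref{ab} becomes
\[
a_\pm=2\pm2\zeta-\zeta^2,\qquad \Sigma\,b_\pm^2=2(1\mp\zeta)(2\pm\zeta)^2 .
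\]
Here $b_+\leq2\leq a_+$, so the first term in \eqref{Fbound} is positive. Thus $\mathcal F_2\leq0$ requires $s>a_-/b_-$. The ratio $a_-/b_-$ is the right side of \eqref{cap} evaluated at $\zeta$. On $[0,\sqrt3-1]$ both of its factors decrease, and it falls from $1$ to $0$. It is negative for larger $\zeta$. Hence $\zeta>\zeta_s$.

\emph{Converse.} Take $p^1=p^2=0$ and $P^\pm=\mu\exp(\pm\eta)$. Take $S^i_\pm=\pm S\exp(\pm\eta)\,n^i$ and $S^{03}=S^{12}=0$, where $n^i$ is a unit vector. This is a state. Choose $n^i$ opposite to the coefficient of $S_+^i$ in \eqref{Fexact}. Then
\begin{equation}\label{fast}
\mathcal F_2=\frac{\mu}{2\sqrt\Sigma}\left[(a_--sb_-)\exp\eta+O(\exp(-\eta))\right].
\end{equation}
For $\zeta>\zeta_s$ this is negative at large $\eta$. Then $L>\pi^0\geq|\pi|$, so $\C<0$ and $\ell>0$.

Finally, transport this state along the Killing vector $\xi_f-LK$, with $L$ fixed at its initial value. The flow preserves $f$ and $\ell$. At the initial point the vector is proportional to $(\pi^0,\pi^1,0,0)$, so its orbit is timelike and complete. This is an admissible motion.
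\end{proof}

For small spin the polar bound reads
\begin{equation}\label{capexp}
\cos^2\theta<2\sqrt3-3+(\sqrt3-1)\sqrt{3-\sqrt3}\;s+O(s^2),
\end{equation}
where the coefficient of $s$ is about $0.82$. The forbidden cap shrinks as $s$ grows, and it closes exactly as $s\to1$.

The motions constructed in the converse solve \eqref{MPD} with a force and torque compatible with the symmetries. We do not claim that a particular material realizes them. The next section shows that pole-dipole particles saturate \eqref{lmin} exactly and \eqref{capexp} up to $O(s^2)$.

\section{Spinning particles}\label{s:pd}

\subsection{Existence of admissible motions}

We now set $F=N=0$ in \eqref{MPD}. Then $\mu$ and $S$ are conserved. With $u=p/\mu$ and $u\cdot v=-1$, the velocity is \cite{ER,Semerak}
\begin{equation}
v^\mu=u^\mu+\frac{2S^{\mu\nu}R_{\nu\rho\sigma\lambda}u^\rho S^{\sigma\lambda}}{4\mu^2+R_{\nu\rho\sigma\lambda}S^{\nu\rho}S^{\sigma\lambda}} .
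\end{equation}
Let $\vec S$ be the spin vector, and let $\mathcal E,\mathcal B$ be the electric and magnetic parts of the curvature, all in the rest frame of $u$. In vacuum,
\begin{equation}\label{vu}
|v-u|=\frac{|\vec S\times\mathcal B\vec S|}{|\mu^2-\vec S\cdot\mathcal E\vec S|}.
\end{equation}
The worldline is timelike when $|v-u|<1$. This condition can fail at large boosts, so admissibility requires a proof.

\begin{prop}\label{p:exist}
If a state has $s<1$ and
\begin{equation}\label{cond}
\sqrt6\,s\,\Pi(s)<(1-s)\mu ,
\end{equation}
then the pole-dipole solution through it exists for all times and is admissible.
\end{prop}
\begin{proof}
The geometry is of type D, with principal null directions along $e^0\pm e^1$. Define $\gamma=\cosh\eta=\sqrt{p^+p^-}/\mu$. The rest frame of $u$ is obtained from a principal frame by a transverse boost of rapidity $\eta$. Hence
\begin{equation}\label{weyl}
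\mathcal E+i\mathcal B=\Psi\,(1-3\,\vec n\otimes\vec n),\qquad\vec n=\cosh\eta\;\vec n_1+i\sinh\eta\;\vec n_2 ,
\end{equation}
where $\vec n_1$ is radial and $\vec n_2$ is orthogonal to $\vec n_1$ and to the boost. Here $|\Psi|=\Sigma^{-3/2}\leq1$, and $\Psi=1$ on the equator. With $S_j=\vec S\cdot\vec n_j$,
\[
|(\mathcal E+i\mathcal B)\vec S|^2=|\Psi|^2\left[S^2+(18\gamma^4-15\gamma^2)S_1^2+(18\gamma^4-21\gamma^2+3)S_2^2\right]\leq18\gamma^4S^2 .
\]
It follows that $|\vec S\times\mathcal B\vec S|+|\vec S\cdot\mathcal E\vec S|\leq6\gamma^2S^2$.

Consider all states with the given values of $\mu,S,\ell,\C$. They form an invariant set, on which $\gamma\leq\Pi/[(1-s)\mu]$ by \eqref{S01} and \eqref{key}. By \eqref{cond}, $6s^2\gamma^2$ is bounded there by a constant smaller than $1$. So the denominator of \eqref{vu} stays away from zero, and $|v-u|$ stays below that constant.

An isometry brings any state to a fixed point of AdS$_2$ with $p^1=0$. The invariant set is therefore compact modulo isometries, and the flow on it is complete. The worldline has infinite proper length in both directions, so it is inextendible.
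\end{proof}

Condition \eqref{cond} involves only conserved quantities. It holds for all inclinations and spin directions when $s\,(|\ell|+\sqrt{\C_+})/\mu$ and $s$ are small.

The radial law gives $\dot L=(\pi^0v^1-\pi^1v^0)/\sqrt\Sigma$, which does not vanish in general. For example, a body at rest in the frame with spin component $S^{12}=S$ has $v=u$ and $\pi^1=\nu cS$. The shells of Proposition~\ref{p:main} therefore have nonzero thickness in general.

\subsection{Circular orbits and optimality}

Consider the equatorial states with aligned spin,
\begin{equation}
(p^0,p^3)=\mu(\cosh\eta,\sinh\eta),\qquad (S^{31},S^{01})=-S(\cosh\eta,\sinh\eta),
\end{equation}
with all other components zero and $\eta\in\mathbb R$. Equation~\eqref{explicit} gives $\pi^1=0$ and
\begin{equation}\label{equat}
\pi^0=\mu(1-s)\cosh\eta,\qquad\ell=2\mu(1+s)\sinh\eta,\qquad L=\mu(2+s)\sinh\eta .
\end{equation}
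By reflection symmetry the solution keeps this form, up to a radial boost. Conservation of $\ell$ then fixes $\eta$, so $L$ is constant. As a check, the near-horizon limit of the equatorial radial potential of Ref.~\cite{Saijo}, as given in Eq.~(39) of Ref.~\cite{JTB}, is proportional to the right side of \eqref{traj} with these values.

Now take $s\neq1$ and $\tanh\eta=(1-s)/(2+s)$, and place the state at radius $R_0$ in the NHEK frame. Then $\pi^0=L\neq0$, so $f=LR/R_0$ and $\C=0$. The orbit is the circle $R=R_0$. From \eqref{equat}, \eqref{vu} and \eqref{weyl},
\begin{equation}
\ell=\frac{2\mu(1-s^2)}{\sqrt{3+6s}},\qquad
|v-u|=\frac{3s^2|\sinh\eta|\cosh\eta}{|1-s^2(1+3\sinh^2\eta)|}=\frac{s^2(2+s)}{1+3s+s^2+s^3}.
\end{equation}
The orbit is timelike for $s<(3+\sqrt{13})/2$. Both of its ends lie on $x=\pi/2$, so a shift of the global time turns it into a plunge from $R=\infty$.

\paragraph{The bound on $\ell$ is attained.} For each $s<1$, this orbit and its conformal images are admissible and saturate \eqref{lmin}.

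\paragraph{The threshold $s=1$ is optimal.} For $1<s<(3+\sqrt{13})/2$, the same orbit has $\ell<0$. We obtain a timelike pole-dipole solution that arrives from $R=\infty$ with negative angular momentum. No class of Table~\ref{tab} allows this. The number $1$ in the definition of admissibility thus cannot be replaced by a larger one.

\paragraph{Spinning particles cross the velocity-of-light surface.} Take the state used in \eqref{fast}, with $\exp\eta=\delta/s$ and $\zeta=\zeta_s+Ds^2$, where $\delta$ and $D$ are positive constants. For small $s$, the $\zeta$-derivative of $a_--sb_-$ is below $-1$ near $\zeta_s$. The bracket in \eqref{fast} is then at most $-D\delta s+O(s/\delta)$. Also $\ell=O(\mu\delta/s)$.

Fix $\delta$ small and then $D$ large. For all sufficiently small $s>0$, the state has $\C<0$ and $\ell>0$, and it satisfies \eqref{cond}. It therefore generates an everywhere timelike pole-dipole solution that reaches the mouth of the throat and passes through $\sin\theta=\zeta_s+O(s^2)<\sqrt3-1$. The geodesic polar bound is thus violated at first order in the spin, by exactly the amount given in \eqref{capexp}.

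\section{Other extremal horizons}\label{s:gen}

The form \eqref{general} describes near-horizon geometries with AdS$_2$ symmetry in any dimension \cite{KLR,DL}, including those of the Kerr--Newman and Myers--Perry black holes. For neutral bodies the classification extends to all of them, whether or not their geodesic equation is separable. We keep the notation $s=S/\mu$, which is now a length.

\begin{prop}
Let $w=(|\dd\Sigma|^2+|K|^2)^{1/2}/(2\Sigma)$. Suppose that a motion in the geometry \eqref{general} satisfies
\begin{equation}
\varepsilon\equiv\bar s\,\max_H\left(w+\Sigma^{-1/2}\right)<1 .
\end{equation}
Then $|L-\ell|\leq\varepsilon(|\ell|+\sqrt{\C_+})/(1-\varepsilon)$, and the normal forms \eqref{normal} and Table~\ref{tab} hold. The flip is replaced by the relabeling $(x,K)\to(-x,-K)$.
\end{prop}
\begin{proof}
Propositions~\ref{p:spin} and \ref{p:law} were proved for any $H$. Since $K$ is orthogonal to $\dd\Sigma$, they give $\pi^\pm\geq(1-sw)\sqrt\Sigma\,p^\pm>0$ and
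\[
|L-\ell|\leq\frac{s\,|\pi|}{(1-sw)\sqrt\Sigma}\leq\varepsilon|\pi| .
\]
Together with $|\pi|\leq|L|+\sqrt{\C_+}$, this gives the stated bound. If $\C\leq0$, then $|L-\ell|\leq\varepsilon|L|$, so $L/\ell$ lies between two positive constants. These facts are all that the proofs of Propositions~\ref{p:main}--\ref{p:tax} require.
\end{proof}

For Kerr this general criterion gives $\bar s<1/2$. The identity \eqref{magic} is what extends the range to the optimal $\bar s<1$.

\appendix
\section{An elementary inequality}

Let $0\leq s<1$, and let $\omega$ and $m_\pm$ be given by \eqref{omega}. Then $0<\omega\leq1/2$, and
\[
m_+=1+\omega-s(2-\omega),\qquad m_-=1-\omega-s\omega .
\]
We prove that
\begin{equation}\label{app}
a_+-sb_+\geq m_+\left[1+\frac s2c^2\right],\qquad a_--sb_-\geq m_-\left[1+\left(1-\frac s2\right)c^2\right].
\end{equation}
The product of the two brackets is at least $1+c^2=\Sigma$, which is the inequality used in Proposition~\ref{p:escape}.

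\paragraph{Upper sign.} From \eqref{ab},
\[
b_+^2=(2-\omega)^2+(1-\zeta)G(\zeta),\qquad G(\zeta)=\frac{2\omega(4+3\zeta)-\omega^2(1+\zeta)}{2-\zeta^2}-2 .
\]
The function $G+2$ is a product of two positive, increasing, convex functions on $[0,1]$, so $G$ is convex. Since $\omega\leq1/2$, we have $G(0)\leq0$ and $G(1)=14\omega-2\omega^2-2\leq3(2-\omega)$. Hence $G\leq3(2-\omega)\zeta$, and
\[
b_+\leq2-\omega+\tfrac32\zeta(1-\zeta).
\]
With $a_+=1+\omega+(1-\zeta)(1+\zeta-\omega)$, this gives
\[
a_+-sb_+-m_+\geq(1-\zeta)\left(\tfrac12+\zeta-\tfrac32s\zeta\right)\geq\tfrac12(1-s)c^2 .
\]
The last step uses $s+\zeta\geq2s\zeta$. Since $sm_+\leq1-s$, the first inequality in \eqref{app} follows.

\paragraph{Lower sign.} Put $j=1+\omega-\omega^2$, so that $j\geq1\geq4\omega^2$. From \eqref{ab},
\[
b_-^2-\omega^2=(1-\zeta)\left[2+\frac{2\omega\zeta-\omega^2(1+\zeta)}{\Sigma}\right]\leq2j(1-\zeta)\leq j(c^2+c^4).
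\]
The last step uses $2(1-\zeta)=c^2+(1-\zeta)^2$ and $1-\zeta\leq c^2$. Therefore $b_-\leq\omega+jc^2/(2\omega)$. Also $a_-=1-\omega+c^2+\omega(1-\zeta)\geq1-\omega+(1+\omega/2)c^2$. Combining these bounds and inserting \eqref{omega},
\[
\frac{a_--sb_-}{m_-}-1\geq\frac{c^2}{m_-}\left(1+\frac\omega2-\frac{sj}{2\omega}\right)=c^2\,\frac{5+s+4s^2-s^3}{2(1+2s)(1+2s^2)} .
\]
The last fraction exceeds $1-s/2$ by
\[
\frac{(1-s)(3+s+3s^2-4s^3)}{2(1+2s)(1+2s^2)}>0,
\]
which proves the second inequality in \eqref{app}.

\end{document}
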